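\documentclass[reqno,12pt]{amsart}
\usepackage{geometry}
\usepackage{amsfonts,amsthm,amssymb,amsmath,mathtools}
\usepackage{enumitem}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{claimproof}{\begin{proof}[Proof of claim]\renewcommand{\qedsymbol}{$\Diamond$}}{\end{proof}}

\newcommand{\R}{\mathcal{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\dn}[1]{#1^{\downarrow}}

\title{A strong orientation theorem for vertex-connectivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

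\begin{document}

\begin{abstract}
By the strong orientation theorem of Nash-Williams, a single orientation of a graph can retain half of the edge-connectivity between all pairs of vertices at once.
We determine when the same is possible, up to a constant factor, for vertex-connectivity.

For every $t$, every finite or rayless graph with no subdivision of $K_t$ has an orientation that retains a fixed fraction of the vertex-connectivity of every ordered pair.
No fixed fraction works for all graphs: connectivity $K$ may have to drop to $O(K/\log K)$.
Thus a class of finite graphs closed under topological minors has a strong orientation theorem for vertex-connectivity if and only if it omits some graph.
\end{abstract}

\maketitle

\section{Introduction}

Given distinct vertices $x,y$ of a graph $G$, write $\kappa_G(x,y)$ for the largest number of internally disjoint $x$--$y$ paths.
For an orientation $D$ of $G$, write $\kappa_D(x,y)$ for the largest number of internally disjoint directed paths from $x$ to $y$.
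We call $D$ \textbf{$c$-vertex-balanced} if all distinct $x,y$ satisfy
\[
  \kappa_D(x,y)\ \geq\
  \begin{cases}
    \lfloor \kappa_G(x,y)/c\rfloor & \text{if $\kappa_G(x,y)$ is finite,}\\
    \kappa_G(x,y) & \text{otherwise.}
  \end{cases}
\]

With edge-disjoint paths and $c=2$, this is the notion of a well-balanced orientation.
Nash-Williams \cite{NW} found such an orientation in every finite graph, and Pitz and Stegemann \cite{PS} in every rayless graph.
Very recently, Assem, Mahmoud and Miraftab \cite{AMM} settled the remaining infinite cases, so the problem for edge-connectivity is now solved.

For vertex-connectivity, the known theorems are global.
Thomassen \cite{T89} conjectured that every sufficiently highly connected finite graph has a $k$-connected orientation.
He showed that connectivity $4$ suffices for $k=2$ \cite{T15}, and Garamv\"olgyi, Jord\'an, Kir\'aly and Vill\'anyi \cite{GJKV} proved the conjecture with the bound $320k^2$.
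The constant was improved in \cite{BBY}, while Jackson and Thomassen conjecture that $2k$ is enough \cite{T89}.
These theorems give no information about a highly connected pair of vertices in a graph of low connectivity, such as a planar graph.

We are aware of two local results in this direction.
Kir\'aly and Szigeti \cite{KS} showed that a finite Eulerian graph has an orientation that remains well-balanced after the deletion of any one vertex.
Kir\'aly and Lau \cite{KL} showed that half of the element-connectivity of a terminal set can be retained from one root to all terminals; there the paths may share terminals.
As far as we know, vertex-balanced orientations have not been obtained before even for planar graphs.
Our main result provides them in every class that excludes a topological minor.

\begin{theorem}\label{thm:main}
For every $t$ there is an integer $c(t)$ such that every rayless graph with no subdivision of $K_t$ has a $c(t)$-vertex-balanced orientation.
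\end{theorem}

Finite graphs are rayless, and they are where the difficulty lies.
Our second result shows that the excluded subdivision cannot be dispensed with.

\begin{theorem}\label{thm:lower}
For all integers $h,K\geq 1$ there is a finite simple graph $G$ with no subdivision of $K_{2^h+3}$ such that every orientation $D$ of $G$ has two vertices $x,y$ with
\[
  \kappa_G(x,y)=K\qquad\text{and}\qquad \kappa_D(x,y)\leq K/h+2^h-2 .
\]
\end{theorem}

For $K=h2^h$ the upper bound is less than $4K/\log_2K$.
So the linear bound conjectured by Jackson and Thomassen has no local counterpart, whatever the constant.
Together, the two theorems give the following characterisation.

\begin{corollary}\label{cor:iff}
Let $\mathcal A$ be a class of finite simple graphs that is closed under topological minors.
There is a $c$ such that every graph in $\mathcal A$ has a $c$-vertex-balanced orientation if and only if $\mathcal A$ is not the class of all finite simple graphs.
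\end{corollary}

Our proof gives $c(t)=2^{O(t^2)}$, and Theorem~\ref{thm:lower} shows that $c(t)\geq\lfloor\log_2(t-3)\rfloor$.
We leave two questions open.
First, we do not know whether all finite graphs have orientations with $\kappa_D(x,y)\geq g(\kappa_G(x,y))$ for some unbounded increasing function $g$; by Theorem~\ref{thm:lower}, the best one can hope for is $g(K)=\Theta(K/\log K)$.
Second, we do not know whether Theorem~\ref{thm:main} extends to graphs with rays.

In outline, we split a finite graph into \emph{cores}, which are spanned by bridgeless graphs of bounded degree, and large families of \emph{limbs}, each attached to a core at boundedly many vertices.
The bounded-degree graphs are oriented by nowhere-zero flows.
The other edges are paired at each vertex and oriented along closed trails, a device that goes back to \cite{NW} and is used for vertex deletions in \cite{KS}.
The limbs are oriented recursively.
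The logarithm in Theorem~\ref{thm:lower} comes from a known fact about orientations of a single tree \cite{Elb}, and our passage to rayless graphs follows the rank induction of \cite{PS}.

\section{Preliminaries}\label{sec:prelim}

We use the terminology of \cite{Diestel}.
Graphs may have parallel edges, and distinct edges between $x$ and $y$ count as distinct $x$--$y$ paths.
Loops occur only in one auxiliary graph in Section~\ref{sec:finite}.
A vertex set $C$ is \textbf{connected} if it is non-empty and induces a connected subgraph, and $N(C)$ is its set of neighbours outside $C$.
A path runs \textbf{through} $C$ if it has inner vertices and they all lie in $C$.

A graph is \textbf{$TK_t$-free} if it contains no subdivision of $K_t$.
This property passes to topological minors.
We fix $t\geq4$, which is no loss in Theorem~\ref{thm:main}.
All constants depend on $t$ only.

\begin{remark}\label{rem:subdivide}
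Let $G'$ arise from $G$ by subdividing every edge once.
Then $G'$ is simple, and it is $TK_t$-free or rayless whenever $G$ is.
The vertices of $G$ are pairwise non-adjacent in $G'$ and have the same local connectivities in both graphs.
An orientation $D'$ of $G'$ yields an orientation $D$ of $G$ with $\kappa_D(x,y)\geq\kappa_{D'}(x,y)$ for all distinct $x,y\in V(G)$: give an edge the direction of its two halves whenever these agree.
\end{remark}

Besides Menger's theorem, the finite case needs two classical results.

\begin{theorem}[Seymour \cite{Seymour}]\label{thm:seymour}
Every finite bridgeless graph has an orientation that carries a circulation with all values in $\{1,\dots,5\}$.
\end{theorem}

\begin{theorem}[Bollob\'as and Thomason \cite{BT}, Koml\'os and Szemer\'edi \cite{KSz}]\label{thm:density}
There is a positive integer $d=O(t^2)$ such that every finite simple $TK_t$-free graph on $n$ vertices has at most $dn$ edges.
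\end{theorem}

We will apply Theorem~\ref{thm:density} mostly through the next lemma, which collects standard consequences of it.
Put $a\coloneqq\max\{d+4^d,\ td(d+1)\}$.

\begin{lemma}\label{lem:sparse}
Let $G$ be finite and $TK_t$-free, let $B\subseteq V(G)$, and let $P_1,\dots,P_r$ be disjoint connected sets in $G-B$.
Write $N_i\coloneqq N(P_i)\cap B$. Then
\begin{enumerate}[label=\textup{(\roman*)}]
\item at most $d|B|$ indices $i$ satisfy $|N_i|\geq t$;
\item there are at most $a|B|$ different non-empty sets among the $N_i$;
\item $\sum_i|N_i|\leq a(|B|+r)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Build a simple graph $J$ on $B$ as follows: for $i=1,\dots,r$, if $N_i$ contains two vertices that are not yet adjacent, join one such pair.
Then $J$ is a topological minor of $G$, so it has at most $d|B|$ edges.
If $N_i$ contributes no edge, then it is a clique of $J$ and hence has fewer than $t$ vertices.
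This gives (i).
As $J$ is $2d$-degenerate, it has at most $4^d|B|$ non-empty cliques, which gives (ii).

For (iii), take a rooted spanning tree of each $G[P_i]$ and assign every vertex of $N_i$ to one of its neighbours in $P_i$.
As long as possible, cut off a \emph{piece}: a vertex together with its remaining descendants, minimal subject to carrying at least $t$ assigned vertices.
Fewer than $t$ assigned vertices are left over in each $P_i$, and by (i) there are at most $d|B|$ pieces in total.

Consider a piece that carries $s$ vertices.
Every child subtree of its root carries fewer than $t$, so the root sends at least $s/t$ paths within the piece to distinct vertices of $B$, disjoint except at the root.
All these paths together yield a simple topological minor of $G$ on at most $(d+1)|B|$ vertices.
Hence the pieces carry at most $td(d+1)|B|$ vertices altogether.
\end{proof}

A \textbf{preorder} of a rooted forest is the order in which a depth-first search first visits its vertices.
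Every vertex and its descendants form an interval in it.

\begin{lemma}\label{lem:preorder}
Let $\preceq$ be a preorder of a finite rooted tree whose vertex set is partitioned into subtrees, called \emph{zones}.
If $v_1\preceq\dots\preceq v_n$ lie in $q$ zones, then there are at most $2q$ indices $i$ for which $v_i$ and $v_{i+1}$ lie in different zones.
\end{lemma}

\begin{proof}
If a vertex of a zone $A$ lies between two vertices of another zone $A'$, then it is a descendant of the top vertex of $A'$.
Thus the top vertex of $A$ is a proper descendant of that of $A'$.
This cannot also hold with $A$ and $A'$ exchanged, so no two zones alternate in the pattern $A',A,A',A$.
Therefore, at each index in question, $v_i$ is the last term in its zone or $v_{i+1}$ is the first term in its zone.
\end{proof}

\section{A logarithmic loss in general graphs}\label{sec:lower}

That an orientation of a tree may connect only a logarithmic fraction of a given set of pairs is shown in \cite{Elb}.
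We need the following weighted form, for which we give a direct proof.

\begin{lemma}\label{lem:tree}
Let $T$ be the complete binary tree of height $h\geq1$.
There is a probability distribution on ordered pairs $(x,y)$ of distinct leaves such that, in every orientation of $T$, the $x$--$y$ path is directed from $x$ to $y$ with probability at most $1/h$.
\end{lemma}

\begin{proof}
Choose a height $i\in\{1,\dots,h\}$, a vertex $v$ of height $i$, an order $w,w'$ of the children of $v$, a leaf $x$ below $w$ and a leaf $y$ below $w'$, all uniformly at random.
Here a leaf counts as lying below itself.

Fix an orientation.
For a vertex $w$ other than the root, let $\mu(w)$ be the proportion of leaves below $w$ whose path to the parent of $w$ is directed, in either sense.
Put $\mu=0$ at the root, and note that $\mu=1$ at the leaves.
Let $s(v)$ be the probability of success given $v$. We claim that
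\begin{equation}\label{eq:telescope}
  s(v)\leq \tfrac12\bigl(\mu(w)+\mu(w')\bigr)-\mu(v).
\end{equation}
If the edges $vw$ and $vw'$ both point towards $v$ or both point away from $v$, then $s(v)=0$ and $\mu(v)\leq\frac12(\mu(w)+\mu(w'))$.
Otherwise $s(v)=\frac12\mu(w)\mu(w')\leq\frac12\min\{\mu(w),\mu(w')\}$, and $\mu(v)\leq\frac12\max\{\mu(w),\mu(w')\}$.
This proves \eqref{eq:telescope}.
Now average \eqref{eq:telescope} over the vertices of height $i$ and sum over $i$.
The right-hand side telescopes to $1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Take $K$ copies of the tree from Lemma~\ref{lem:tree} and identify corresponding leaves.
Call the resulting graph $G$ and the set of $2^h$ identified vertices $L$.
Any two vertices of $L$ have degree $K$ and are joined by one path in each copy, so their connectivity is $K$.
Since $G-L$ is a forest, $G$ contains no subdivision of $K_{2^h+3}$.

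Let $D$ be an orientation of $G$.
By Lemma~\ref{lem:tree} and linearity of expectation, there are distinct $x,y\in L$ such that at most $K/h$ of the copies contain a directed path from $x$ to $y$.
Every $x$--$y$ path that does not lie in a single copy has an inner vertex in $L$.
Hence $\kappa_D(x,y)\leq K/h+2^h-2$.
\end{proof}

\section{Cores and limbs}\label{sec:decomposition}

Since we will orient parts of a graph recursively, we have to allow for a few directed paths that are prescribed in advance.

\begin{definition}
A \textbf{framed graph} is a triple $(G,N,\R)$, where $G$ is a finite simple $TK_t$-free graph, $N$ is a set of at most $t$ vertices, and $\R$ is a set of at most $t$ directed paths in $G$.
The paths have their ends in $N$, and no two of them traverse an edge in opposite directions.
A vertex is \textbf{framed} if it lies in $N$ or on a path in $\R$.
\end{definition}

Put $M\coloneqq 2+3\binom t2$ and $m\coloneqq 2M$.

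\begin{definition}
A \textbf{limb} of $G$ is a connected set $C$ together with a \textbf{type} $Y$ of fewer than $t$ vertices, an \textbf{owner} $u\in Y$ and a \textbf{foot} $p$, such that $N(C)=Y\cup\{p\}$ and either
\begin{itemize}
\item $p=u$, or
\item $p\notin Y$ and exactly one edge joins $p$ to $C$.
\end{itemize}
A \textbf{family} is a set of at least $m$ disjoint limbs with the same type and the same owner.
To each family we associate \textbf{virtual edges}: two new parallel edges from the owner to each other vertex of the type.
\end{definition}

\begin{definition}
Let $(G,N,\R)$ be a framed graph and $B\subseteq V(G)$.
A \textbf{$B$-decomposition} partitions $V(G)\setminus B$ into connected sets, called \textbf{regions}.
It further partitions each region $W$ into a non-empty \textbf{core} $\Lambda_W$ and limbs, arranges these limbs in families, and specifies a graph $H_W$, such that:
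\begin{enumerate}[label=(D\arabic*)]
\item\label{D1} Contracting every region in $G-B$ gives a forest $F$ without parallel edges.
\item\label{D2} No limb contains a framed vertex. Every limb in $W$ has its owner and foot in $\Lambda_W$, and all its neighbours in $\Lambda_W\cup B$.
\item\label{D3} The graph $H_W$ is connected and bridgeless, with vertex set $\Lambda_W$. Each of its edges is an edge of $G$ or a virtual edge of a family in $W$.
\end{enumerate}
\end{definition}

By \ref{D2}, an edge between two regions has both ends in cores.

\begin{lemma}\label{lem:decomposition}
There is a constant $\Delta$ such that every framed graph has an $\emptyset$-decomposition in which every vertex of a core $\Lambda_W$ has degree at most $\Delta$ in $H_W$, owns at most $\Delta$ families, and is the foot of at most $\Delta$ limbs that it does not own.
\end{lemma}

\begin{proof}
We start with $B=V(G)$ and remove the vertices of $B$ one at a time, maintaining a $B$-decomposition.
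We first describe one step and check the bounds at the end.

Suppose that $B\neq\emptyset$, and root every tree of $F$.
For a region $P$ let $\dn P$ be the union of $P$ and its descendants, and call $\tau(P)\coloneqq N(\dn P)\cap B$ the \emph{type} of $P$.
We say that $P$ is \emph{light} if $|\tau(P)|<t$ and $\dn P$ contains no framed vertex, and \emph{heavy} otherwise.
The parent of a heavy region is heavy.
A light region is \emph{maximal} if it has no light parent.

\medskip\noindent\textbf{Choosing a vertex.}
Consider the heavy regions $P$ without a heavy child.
Their sets $\dn P$ are disjoint.
At most $d|B|$ of them have $|\tau(P)|\geq t$, by Lemma~\ref{lem:sparse}(i), and at most $t$ of the sets $\dn P$ meet $N$.
Each remaining set $\dn P$ is entered and left by a path in $\R$.
As at most one edge joins $\dn P$ to other regions, this path has an edge between $\dn P$ and $B$, and $\R$ has at most $2t|B|$ edges incident with $B$.
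So at most $(d+3t)|B|$ heavy regions have no heavy child.

We can therefore partition the heavy regions into at most $(d+3t)|B|$ descending paths of $F$.
For each such path, take the union of its regions and of the sets $\dn P$ for all light children $P$ of these regions.
We call the resulting sets \emph{strands}.
They are disjoint and connected, and they cover all trees with a heavy root.

For $u\in B$ add up the number of neighbours of $u$ in $B$, the number of strands adjacent to $u$, and the number of different types of maximal light regions that contain $u$.
By Theorem~\ref{thm:density} and Lemma~\ref{lem:sparse}(ii),(iii), the average of this sum over $B$ is at most
\[
  \Delta_0\coloneqq 2d+a(1+d+3t)+ta .
\]
Fix a vertex $u\in B$ for which the sum is at most $\Delta_0$.

A \emph{link} is an edge of $G$, or a virtual edge of a family, that joins $u$ to a core.
If $u$ is adjacent to a limb, then it lies in the type of that limb and has two virtual links to its owner.
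Hence a region is adjacent to $u$ if and only if it receives a link.
If it receives only one link, then this link is its only edge to $u$ in $G$.

\medskip\noindent\textbf{Choosing links.}
We build a set $Q$ of links, starting from $Q=\emptyset$.
In every tree of $F$ reached by $Q$, take the smallest subtree containing all regions reached by $Q$, and let $S$ be the union of these subtrees.

Before any other link to a tree is put into $Q$, we \emph{open} the tree.
If it receives only one link, this means adding that link to $Q$.
Otherwise it means adding two links to the tree, chosen so that $S$ then contains the last common ancestor of all its regions that receive a link.
As a result, every component of $F-S$ that receives a link consists of a region $P$ and all its descendants, where $P$ is either a child of a region in $S$ or the root of an unopened tree.
We call these regions $P$ \emph{pendant}.
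Adding links to $Q$ replaces some pendant regions by descendants of them, possibly none.

\begin{claim}\label{cl:links}
We can choose $Q$ with $|Q|\leq 3\Delta_0+4m2^t\Delta_0$ so that all pendant regions are light, they have at most $2^t\Delta_0$ different types, and each of these types is the type of at least $m$ pendant regions.
\end{claim}

\begin{claimproof}
The \emph{base} of a link to a strand is the lowest heavy region $P$ such that the link ends in $\dn P$.
It lies on the descending path that defines the strand.
For each strand adjacent to $u$, open its tree if necessary and add a link to the strand whose base is lowest.
This uses at most $3\Delta_0$ links.

Now no pendant region $P$ is heavy.
Indeed, a link to $\dn P$ would have its base in $\dn P$.
The link chosen for the same strand would then end in $\dn P$ too, although $\dn P$ avoids $S$.
So from now on, the type of every pendant region contains $u$ and is a subset of the type of a maximal light region.
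There are at most $2^t\Delta_0$ such sets $Y$, and we treat them in order of non-increasing size.

If at least $m$ pendant regions have type $Y$, we do nothing.
Otherwise we first open the unopened trees whose roots are pendant of type $Y$, using at most $2m$ links.
Then we let $\M$ be the set of regions of type $Y$ that have no child of type $Y$ and lie in $\dn P$ for a pendant region $P$ of type $Y$.
The sets $\dn A$ with $A\in\M$ are disjoint, and each receives a link because $u\in Y$.

If $|\M|<2m$, add one link to $\dn A$ for each $A\in\M$.
Afterwards no pendant region has type $Y$.
If $|\M|\geq 2m$, list $2m$ members $A_1,\dots,A_{2m}$ of $\M$ in preorder, and add one link to $\dn{A_i}$ for each even $i$.
For odd $i$ the set $\dn{A_i}$ still avoids $S$, so it lies in $\dn P$ for some pendant region $P$, whose type must be $Y$.
Different odd indices give different regions $P$, since otherwise $\dn P$ would also contain some $\dn{A_j}$ with $j$ even.
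So at least $m$ pendant regions now have type $Y$.

In either case we have used at most $4m$ links.
We have only replaced pendant regions of type $Y$, by regions whose types are subsets of $Y$.
Hence the sets treated before $Y$ are not affected.
\end{claimproof}

\noindent\textbf{The new region.}
Let $S'$ be the part of $S$ in the trees that receive at least two links.
Merge $u$, the regions in $S'$ and the sets $\dn P$ for all pendant $P$ into one region $W$.
Its core consists of $u$ and the cores of the regions in $S'$, and the families in these regions are kept.

Each set $\dn P$ with $P$ pendant becomes a single new limb, and we forget the decomposition inside it.
Its type is $\tau(P)$ and its owner is $u$.
If $P$ is a root, its foot is $u$.
Otherwise the parent of $P$ lies in $S'$, and the foot is the end in that parent of the edge joining it to $P$.
By Claim~\ref{cl:links}, the new limbs form at most $2^t\Delta_0$ families and contain no framed vertex.
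Finally, $H_W$ is the union of the graphs $H_P$ for $P$ in $S'$, the edges of $G$ between regions in $S'$, and the links in $Q$ that reach $S'$.

We check that this is a $(B\setminus\{u\})$-decomposition.
In each tree that receives at least two links, we have merged a subtree containing all regions adjacent to $u$.
Every other tree lies in $W$ or is joined to $u$ by at most one edge.
This gives \ref{D1}.
An old limb adjacent to $u$ lies in a region with at least two links, and hence in $W$.
This gives \ref{D2}.
Each component of $S'$ is reached by at least two links in $Q$, and each of its leaves by at least one.
Since the old graphs $H_P$ are connected and bridgeless, \ref{D3} follows.

\medskip\noindent\textbf{The bounds.}
A vertex $u$ acquires families only in the step that removes it from $B$, so it owns at most $2^t\Delta_0$.
Call an edge at $u$ \emph{special} if, in that step, it belongs to $Q$, joins $u$ to another vertex of $B$, or is a virtual edge of a family owned by $u$.
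There are at most
\[
  \Delta\coloneqq 4\Delta_0+(4m+2t)2^t\Delta_0
\]
special edges at $u$.
After that step, all other edges of $G$ at $u$ lie inside the region of $u$, so they never become links or edges between regions.
Thus every edge at $u$ that ever enters a graph $H_W$ is special.
So is the edge from $u$ to any limb of which $u$ is the foot but not the owner.
\end{proof}

\section{Vertex-balanced orientations of finite graphs}\label{sec:finite}

\subsection{Constructing the orientation}\label{sec:construction}

For every framed graph $(G,N,\R)$ we define, by induction on $|V(G)|$, an orientation $D$ in which the paths of $\R$ have their prescribed directions.
Fix a decomposition as in Lemma~\ref{lem:decomposition}.
We treat each region separately, writing $\Lambda$ for its core and $H$ for its bridgeless graph.
Fix a rooted spanning tree $T$ of $H$ and a preorder $\preceq$ of $T$.

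\medskip\noindent\textbf{Groups and couples.}
For each limb $C$ let $T_C$ consist of a spanning tree of $G[C]$ and one edge from $C$ to each vertex of $N(C)$.
For $v,w\in N(C)$, write $vT_Cw$ for the path in $T_C$ directed from $v$ to $w$.
It runs through $C$ unless $v=w$.

Consider a family with type $Y$ and owner $u$.
List its limbs in the order $\preceq$ of their feet.
Cut the list into at least two \textbf{groups} of consecutive limbs, each of size between $M$ and $2M$.

Let $C$ be a limb with foot $p$, and let $v,w\in Y$ be distinct.
Two paths in a tree intersect in a path, if at all.
So at least one of $vT_Cw$ and $wT_Cv$ is \emph{compatible}, by which we mean that it traverses no edge of $pT_Cu$ in the opposite direction.
Among any three limbs there are two for which the same direction is compatible.
By the choice of $M$, we can therefore select the following disjoint \textbf{couples} of limbs in each group:
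\begin{itemize}
\item one \emph{full couple};
\item for each $2$-subset of $Y$, a suitable ordering $(v,w)$ of it and a \emph{$(v,w)$-couple}, such that $vT_Cw$ is compatible in both its limbs $C$.
\end{itemize}

\medskip\noindent\textbf{The auxiliary graph.}
Let $G^*$ be the graph on $\Lambda$ whose edges are the edges of $G[\Lambda]$, the virtual edges in $H$, and one \textbf{limb edge} for each limb.
A limb edge has a \emph{foot end} at the foot and an \emph{owner end} at the owner.
It is a loop if these vertices coincide.
The edges of $G^*$ outside $H$ are its \textbf{chords}.

Orient $H$ as in Theorem~\ref{thm:seymour}.
To orient the chords, we pair their ends at each vertex $v$.
First, for every couple owned by $v$, pair the owner ends of its two limb edges.
Then list the remaining chord ends at $v$ in the order $\preceq$ of the vertices at their opposite ends.
Pair the first with the second, the third with the fourth, and so on.

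At most one end is left over at each vertex, and this happens at an even number of vertices.
List these vertices in the order $\preceq$, and join the first to the second, the third to the fourth, and so on, by \textbf{extra edges}.
Pair each end of an extra edge with the end left over at its vertex.
The pairs now split the chords and extra edges into closed trails, and we orient each trail consistently.
Thus every pair consists of an incoming and an outgoing end.

\medskip\noindent\textbf{The limbs.}
A limb is \emph{forward} if its limb edge is directed from the foot end to the owner end, and \emph{backward} otherwise.
Every couple has one limb of each kind.
For a forward limb $C$ with type $Y$, owner $u$ and foot $p$, let $\R_C$ consist of the non-trivial paths among
\begin{itemize}
\item $pT_Cu$;
\item $vT_Cw$, if $C$ belongs to a $(v,w)$-couple;
\item $pT_Cv$ for all $v\in Y$, if $C$ belongs to a full couple.
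\end{itemize}
For a backward limb, take the reverses of these paths.
In both cases we get at most $t$ paths, no two of which traverse an edge in opposite directions.

Let $G_C$ be the graph on $C\cup N(C)$ formed by the edges with an end in $C$.
Then $(G_C,N(C),\R_C)$ is a framed graph.
It has fewer vertices than $G$, because it misses the other limbs of the family.
We orient it by induction.

The edges of $G$ not yet oriented have both ends in cores, and they include all edges of paths in $\R$.
The latter receive their prescribed directions.
Every other edge inside a core is directed as in $G^*$, and the remaining edges between regions are directed arbitrarily.
This defines $D$.
We record two consequences of the construction.
\begin{enumerate}[label=(O\arabic*)]
\item\label{O1} If the limb edge of $C$ is directed from $v$ to $w\neq v$, then $D$ has a directed path from $v$ to $w$ through $C$.
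\item\label{O2} If $v,w$ are distinct vertices in the type of a family, then each of its groups has a limb through which $D$ has a directed path from $v$ to $w$.
\end{enumerate}

\subsection{From directed to undirected separators}

The next lemma turns a separator of $D$ into a separator of $G$ that is larger only by a constant factor.
It leaves out certain limbs, to which we will apply it again.

\begin{lemma}\label{lem:key}
There is a constant $\alpha$ with the following property.
Let $(G,N,\R)$ be decomposed and oriented as above, and let $x,y$ be distinct non-adjacent vertices lying in cores.
Suppose that $Z\subseteq V(G)\setminus\{x,y\}$ meets every directed path from $x$ to $y$ in $D$.
Let $z$ be one plus the number of vertices of $Z$ in cores plus the number of limbs that meet $Z$. Then
\[
  \kappa_G(x,y)\leq\alpha z+\sum_C\kappa_{G_C}(x,y),
\]
where $C$ ranges over the limbs whose type contains both $x$ and $y$.
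\end{lemma}

\begin{proof}
If $x$ and $y$ lie in different regions, then $\kappa_G(x,y)\leq1$ by \ref{D1}.
So assume that they lie in the same region.
By \ref{D1}, every path between two vertices of this region stays inside it.
We use the notation of Section~\ref{sec:construction} for this region, and write $O(z)$ for a quantity bounded by a constant times $z$.

Let $Z_0\coloneqq Z\cap\Lambda$.
Let $X$ be the set of vertices of $\Lambda$ reachable from $x$ in $D-Z$, and put $X'\coloneqq\Lambda\setminus(X\cup Z_0)$.
Then $y\in X'$, and $D-Z$ has no directed path from $X$ to $X'$.
An edge \emph{crosses} if it joins $X$ to $X'$.
A family is \emph{split} if its type meets both $X$ and $X'$.
By \ref{O2}, every group of a split family has a limb that meets $Z$.
Hence
\begin{equation}\label{eq:split}
  \text{at most $z$ families are split, and they contain at most $2Mz$ limbs.}
\end{equation}

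\begin{claim}\label{cl:H}
Only $O(z)$ edges of $G^*$ are directed from $X$ to $X'$, and only $O(z)$ edges of $H$ cross.
\end{claim}

\begin{claimproof}
Consider an edge of $G^*$ directed from $X$ to $X'$.
If it is virtual, its family is split; by \eqref{eq:split} there are at most $2tz$ such edges.
If it is a limb edge, its limb meets $Z$ by \ref{O1}; there are at most $z$ such edges.
If it is an edge of $G$, then $D$ directs it the other way, so it lies on a path in $\R$.
All crossing edges of such a path lead from $X'$ to $X$ in $D$, so the path meets $Z_0$ between any two of them.
Hence there are at most $tz$ edges of this last kind.

In the circulation on $H$, the flow into $X$ equals the flow out of $X$.
The latter uses $O(z)$ edges to $X'$ and at most $\Delta z$ edges to $Z_0$, each of value at most $5$.
Since all values are at least $1$, only $O(z)$ edges of $H$ lead from $X'$ to $X$.
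\end{claimproof}

Delete from $T$ all crossing edges and all edges incident with $Z_0$.
By Claim~\ref{cl:H}, this leaves $O(z)$ subtrees, which we call \emph{zones}.
Each zone lies in $X$, lies in $X'$, or is a single vertex of $Z_0$.
For $v\in Z_0$ let $q(v)$ be the number of zones that contain the opposite end of some chord at $v$.

\begin{claim}\label{cl:q}
We have $\sum_{v\in Z_0}q(v)=O(z)$.
\end{claim}

\begin{claimproof}
In each family, set aside a separate limb for every vertex of the type other than the owner.
Obtain a simple graph $G'$ from $G^*$ by deleting the limb edges of these limbs and all loops, and merging parallel edges.
Then $G'$ is a topological minor of $G$: route the virtual edges through the limbs set aside, and each remaining limb edge through its own limb.

The zones are connected in $G'$.
Apply Lemma~\ref{lem:sparse}(iii) to $G'$, the set $Z_0$ and the zones outside $Z_0$, and apply Theorem~\ref{thm:density} to $G'[Z_0]$.
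This shows that there are $O(z)$ pairs consisting of a vertex of $Z_0$ and a zone adjacent to it in $G'$.
The loops at $v$ account for at most one more zone.
By Lemma~\ref{lem:decomposition}, at most $(t+1)\Delta$ other limb edges at $v$ were deleted.
\end{claimproof}

Call a group \emph{broken} if its owner lies in $Z_0$ and its feet do not all lie in one zone.
The feet of a family owned by $v\in Z_0$ lie in at most $q(v)$ zones, so by Lemma~\ref{lem:preorder} it has at most $2q(v)$ broken groups.
Since $v$ owns at most $\Delta$ families, Claim~\ref{cl:q} shows that
\begin{equation}\label{eq:broken}
  \text{only $O(z)$ groups are broken.}
\end{equation}

\begin{claim}\label{cl:chords}
Only $O(z)$ chords cross.
\end{claim}

\begin{claimproof}
Let $e(A,A')$ be the number of chords and extra edges directed from $A$ to $A'$.
These edges form closed directed trails, so
\[
  e(X',X)=e(X,X')+e(X,Z_0)-e(Z_0,X).
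\]
By Lemma~\ref{lem:preorder}, only $O(z)$ extra edges join different zones.
Together with Claim~\ref{cl:H}, this gives $e(X,X')=O(z)$.

We evaluate $e(X,Z_0)-e(Z_0,X)$ by summing over the pairs of ends at the vertices $v\in Z_0$.
A pair contributes at most $1$, and it contributes $0$ if its two opposite ends lie in the same zone.
The other pairs at $v$ come from couples in broken groups, or from consecutive ends in the list at $v$, or involve an extra edge.
There are at most $2q(v)$ pairs of the second kind, by Lemma~\ref{lem:preorder}, and at most one of the third.
So the sum is $O(z)$ by \eqref{eq:broken} and Claim~\ref{cl:q}.
Thus $e(X',X)=O(z)$ as well.
\end{claimproof}

Call a limb $C$ \emph{torn} if $N(C)$ meets both $X$ and $X'$.

\begin{claim}\label{cl:torn}
Only $O(z)$ limbs are torn.
\end{claim}

\begin{claimproof}
By \eqref{eq:split} it suffices to count torn limbs in families that are not split.
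The foot $p$ of such a limb lies in one of $X$ and $X'$, while its type $Y$ has a vertex $w$ in the other, and $Y\setminus Z_0$ lies entirely on the side of $w$.
If the owner is not in $Z_0$, then the limb edge crosses.
By Claim~\ref{cl:chords}, this accounts for $O(z)$ limbs.

Now let the owner be in $Z_0$.
By \eqref{eq:broken} we may assume that the group of our limb is not broken, so all its feet lie in the zone of $p$.
In the full couple of this group, one limb carries a directed path from its foot to $w$, and the other carries a directed path from $w$ to its foot.
One of these paths leads from $X$ to $X'$, so its limb meets $Z$.
Hence there are at most $z$ such groups, each with at most $2M$ limbs.
\end{claimproof}

We now define a set $Z'\subseteq V(G)\setminus\{x,y\}$.
It contains $Z_0$ and one end other than $x,y$ of each crossing edge of $G[\Lambda]$.
For every torn limb $C$ it contains $N(C)\setminus\{x,y\}$ and, if the foot of $C$ is not its owner, the unique neighbour of the foot in $C$.
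By Claims~\ref{cl:H}, \ref{cl:chords} and~\ref{cl:torn}, we have $|Z'|=O(z)$.

An $x$--$y$ path in $G-Z'$ has to pass from $X$ to $X'$, and it can do so only through a torn limb $C$.
It must enter $C$ from $x$ and leave it to $y$, and both vertices must belong to the type of $C$.
So the whole path lies in $G_C$ for one of the limbs in the sum.
\end{proof}

\begin{remark}
Suppose that an arbitrary finite simple graph $G$ has a connected bridgeless spanning subgraph $H$ of maximum degree $\Delta$, for example a Hamilton cycle.
Run the construction with a single region and no limbs, and replace Claim~\ref{cl:q} by the trivial bound of $q(v)$ by the number of zones.
The same proof gives $\kappa_G(x,y)=O\bigl(\Delta(\kappa_D(x,y)+1)^2\bigr)$ for all non-adjacent $x,y$, with an absolute implied constant.
\end{remark}

\subsection{Summing over the recursion}

Each application of Lemma~\ref{lem:key} costs an additive constant, and the depth of the recursion is unbounded.
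These costs can be paid for because every family has at least two groups.

\begin{theorem}\label{thm:finite}
There is an integer $c\geq t$ such that every finite $TK_t$-free graph has a $c$-vertex-balanced orientation.
Moreover, we may prescribe that any one given path is directed in a given sense.
\end{theorem}

\begin{proof}
By Remark~\ref{rem:subdivide}, we may assume that the graph $G$ is simple and need only consider non-adjacent vertices $x,y$.
Let $\R$ consist of the prescribed path and $N$ of its ends, or let both be empty if no path is prescribed.
Let $D$ be the orientation constructed for $(G,N,\R)$.
By Menger's theorem, some set $Z\subseteq V(G)\setminus\{x,y\}$ of size $\kappa_D(x,y)$ meets all directed paths from $x$ to $y$.
It suffices to show that
\begin{equation}\label{eq:goal}
  \kappa_G(x,y)<c\,(|Z|+1).
\end{equation}

We first locate $x$ and $y$ in the recursion.
Suppose that one of them lies in a limb $C$ of the current framed graph.
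If the other lies outside $C\cup N(C)$, then $\kappa_G(x,y)\leq t$ and we are done.
Otherwise we pass to $G_C$ and repeat.
Limbs avoid framed vertices, so a limb at any level has the same neighbours in its framed graph as in $G$.
We end with a framed graph $G_0$ in which $x$ and $y$ both lie in cores.
If $G_0=G_C$, then one of them lies in $C$, so every $x$--$y$ path in $G$ that avoids $N(C)\setminus\{x,y\}$ lies in $G_0$.
In any case, $\kappa_G(x,y)\leq t+\kappa_{G_0}(x,y)$.

Define a tree $\T$ of framed graphs with root $G_0$.
The children of a node are the graphs $G_C$ for those of its limbs $C$ whose type contains both $x$ and $y$.
In every node other than the root, $x$ and $y$ are framed, so they lie in cores.

For a node $(G',N',\R')$ let $n(G')$ be its number of children.
Let $U(G')$ be the set of its vertices that lie neither in $N'$ nor in the limb of a child.
The sets $U(G')$ are pairwise disjoint.
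Lemma~\ref{lem:key} applies to $G'$ and $Z\cap V(G')$, with
\[
  z\leq 1+t+n(G')+|Z\cap U(G')| .
\]
Summing over $\T$, we obtain
\begin{equation}\label{eq:sum}
  \kappa_{G_0}(x,y)\leq\alpha\bigl(|Z|+(t+2)|\T|\bigr).
\end{equation}

Call a non-root node $G_C$ of $\T$ \emph{pierced} if $D$ has a directed path from $x$ to $y$ through $C$.
In this case $C$ meets $Z$.
Let $\pi$ be the number of pierced nodes.
By \ref{O2}, every group whose limbs give children contains a pierced one, so $|\T|\leq1+2M\pi$.
Every family has at least two groups, so every node with children has at least two pierced children.
Thus at most $\pi/2$ nodes have children, and at least $\pi/2$ pierced nodes are leaves of $\T$.
The limbs of these leaves are disjoint, whence $\pi\leq2|Z|$.

So $|\T|\leq 1+4M|Z|$.
Now \eqref{eq:sum} gives \eqref{eq:goal} for any integer $c>t+4M\alpha(t+3)$.
\end{proof}

All constants above are bounded by polynomials in $a$ and $2^t$, so we can take $c=2^{O(t^2)}$.

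\begin{proof}[Proof of Corollary~\ref{cor:iff}]
If $\mathcal A$ omits a graph on at most $t$ vertices, then all its members are $TK_t$-free, and Theorem~\ref{thm:finite} applies.
If $\mathcal A$ omits no graph, then no $c$ works, by Theorem~\ref{thm:lower} with $h>c$ and $K$ large.
\end{proof}

\section{Vertex-balanced orientations of rayless graphs}\label{sec:rayless}

We use Schmidt's rank for rayless graphs \cite{Schmidt}; see also \cite[\S3]{Halin} and \cite[\S5.1]{PS}.
It assigns an ordinal to every rayless graph, with the following properties.
\begin{itemize}
\item A graph has rank $0$ if and only if it has finitely many vertices.
\item A graph $G$ of positive rank has a finite vertex set $U$ such that every component of $G-U$ has smaller rank than $G$.
\item Deleting finitely many vertices does not change the rank, and the rank of a graph with finitely many components is the largest rank of a component.
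\end{itemize}
As in \cite{PS}, the point of the induction is that infinitely many components with the same neighbourhood can be made to connect that neighbourhood in all directions.
The prescribed path in Theorem~\ref{thm:finite} lets us do this without increasing $c$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $c$ be as in Theorem~\ref{thm:finite}.
By Remark~\ref{rem:subdivide}, it suffices to treat graphs in which any two vertices are joined by finitely many edges.
We show by induction on the rank that every such rayless $TK_t$-free graph $G$ has a $c$-vertex-balanced orientation, even if one directed path is prescribed.
For rank $0$ this is Theorem~\ref{thm:finite}.

Let $G$ have positive rank, and choose $U$ as above.
Let $\Y$ be the collection of all sets $Y\subseteq U$ that are the neighbourhood of infinitely many components of $G-U$.
Since $G$ is $TK_t$-free, each $Y\in\Y$ has fewer than $t$ vertices.
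Call a component \emph{outer} if its neighbourhood lies in $\Y$ and it avoids the prescribed path.
Only finitely many components are not outer.

Let $G_0^+$ arise from $G$ by deleting all outer components and adding one \emph{new edge} between any two vertices that lie in a common member of $\Y$.
For an outer component $C$, let $G_C^+$ consist of $C$, its edges to $N(C)$, and one new edge between any two vertices of $N(C)$.
All these graphs are topological minors of $G$, and all have smaller rank than $G$.

For each $Y\in\Y$ with $|Y|\geq2$, split the outer components with neighbourhood $Y$ into classes of equal infinite cardinality, one for each ordered pair $(v,w)$ of distinct vertices of $Y$.
For each $C$ in the class of $(v,w)$, prescribe in $G_C^+$ a directed path from $v$ to $w$ through $C$.
In $G_0^+$, prescribe the given path.
Apply the induction hypothesis to all these graphs and forget the new edges.
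This yields an orientation $D$ of $G$.
We check it for distinct vertices $x,y$, in three cases.

\medskip\noindent\textbf{Case 1: None of the graphs $G_0^+$ and $G_C^+$ contains both $x$ and $y$.}
Then the neighbourhood of an outer component separates $x$ from $y$.
So $\kappa_G(x,y)<t\leq c$, and there is nothing to prove.

\medskip\noindent\textbf{Case 2: One of these graphs, $G^+$, contains $x$ and $y$, but no member of $\Y$ contains both.}
Every $x$--$y$ path in $G$ becomes one in $G^+$ if we replace its excursions from $G^+$ by new edges.
No new edge joins $x$ to $y$, so $\kappa_G(x,y)\leq\kappa_{G^+}(x,y)$.

Conversely, take internally disjoint directed paths from $x$ to $y$ in the orientation of $G^+$.
There are only finitely many new edges, and each is used at most once.
Replace each used new edge by a prescribed path in the same direction, taking a different outer component outside $G^+$ each time.
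This gives equally many internally disjoint directed paths in $D$, and the required bound follows.

\medskip\noindent\textbf{Case 3: Some member of $\Y$ contains both $x$ and $y$.}
Let $\nu$ be the number of components of $G-U$ adjacent to both vertices, an infinite cardinal.
For each such component $C$, let $\kappa_C$ be the largest number of internally disjoint $x$--$y$ paths through $C$.
In any system of internally disjoint $x$--$y$ paths, all but finitely many run through a single component each.
Hence $\kappa_G(x,y)=\max\{\nu,\sigma\}$, where $\sigma$ is the sum of the infinite cardinals among the $\kappa_C$.

The prescribed paths show that $\kappa_D(x,y)\geq\nu$.
Suppose that $C$ is outer and $\kappa_C$ is infinite.
By the induction hypothesis, $G_C^+$ has $\kappa_C$ internally disjoint directed paths from $x$ to $y$, and all but finitely many of them run through $C$.
The same argument in $G_0^+$ covers the finitely many other components together.
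Paths through different components are internally disjoint, so $\kappa_D(x,y)\geq\sigma$.
Thus $\kappa_D(x,y)\geq\kappa_G(x,y)$, which completes the induction.
\end{proof}

\end{document}
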